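\documentclass{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sho}{ho}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\boxprod}{\mathbin\square}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}
\title{Smith ideals without cofibrancy hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cat{C}$ be a pointed cofibrantly generated symmetric monoidal model category satisfying the monoid axiom. We show that the cokernel is a Quillen equivalence from Smith ideals to monoid homomorphisms if and only if $\cat{C}$ is stable, whether or not the unit is cofibrant. For stable $\cat{C}$ we also remove the cofibrancy hypothesis from the operadic theorem of White and Yau. Whenever the model structures exist, the equivalence holds for all nonsymmetric operads, and it holds for all symmetric operads if, for instance, $\cat{C}$ is combinatorial and either simplicial or differential graded. An example in characteristic $2$ shows that some such condition is needed. The proof rests on two general facts: the unit axiom implies Muro's very strong unit axiom, and stability together with the monoid axiom implies left properness.
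\end{abstract}

\maketitle

\section*{Introduction}

An ideal of a ring can be recovered from the map to its quotient. Jeff Smith proposed a notion of ideal for ring spectra which should have the same property; see~\cite{bruner-isaksen}. In Hovey's formulation~\cite{hovey-smith}, a \textbf{Smith ideal} in a symmetric monoidal category $\cat{C}$ is a monoid $j\colon I\to R$ in the arrow category $\Arr\cat{C}$ under the pushout product. Its cokernel $R\to R/I$ is a monoid homomorphism. Hovey's main theorem~\cite[Corollary~4.4]{hovey-smith} says that the cokernel is a Quillen equivalence from Smith ideals to monoid homomorphisms when $\cat{C}$ is stable and its unit is cofibrant. Here $\cat{C}$ is cofibrantly generated, and the monoid axiom provides the two model structures.

The strongest extension of this theorem that we know is due to White and Yau~\cite{white-yau-smith}. They define Smith $O$-ideals for any colored operad $O$. They obtain a Quillen equivalence with maps of $O$-algebras under the hypothesis that cofibrant Smith $O$-ideals are cofibrant as arrows. Their applications include $\Sigma$-cofibrant operads, the commutative operad in several categories of spectra, and arbitrary operads in rational chain complexes, stable module categories, and positive model structures on symmetric spectra.

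Both theorems use cofibrancy to ensure that $I\to R\to R/I$ is a homotopy cofiber sequence. This is a real restriction. The initial Smith $O$-ideal is $0\to O(0)$, so the hypothesis of White and Yau forces $O(0)$ to be cofibrant. It fails, for example, for the operad of differential graded rings under $\Z/2$. Nor can one simply pass to $\infty$-categories, since without cofibrancy strict algebras need not model algebras over an $\infty$-operad.

The point of this paper is that stability itself supplies the missing homotopy cofiber sequences. Suppose $\cat{C}$ is cofibrantly generated and stable and satisfies the monoid axiom. In Theorem~\ref{thm-main} and its corollaries we prove that the cokernel is a Quillen equivalence, as soon as the model structures exist, in each of the following cases.
\begin{enumerate}
\item For monoids, and more generally for every nonsymmetric or $\Sigma$-cofibrant colored operad, with no further condition on $\cat{C}$.
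\item For \textbf{every} colored symmetric operad, provided $\cat{C}$ has enough symmetric cofibrations (Definition~\ref{defn-enough}). This condition does not involve the operad. It holds if $\cat{C}$ is combinatorial and either simplicial or differential graded. It also holds for the usual topological categories of spectra, for $\mathbb{Q}$-linear categories, and for stable module categories.
\end{enumerate}
When $\cat{C}$ is combinatorial we do not need a model structure on Smith ideals at all: admissibility of $O$ already gives an equivalence of homotopy theories. The theorem is stated for operads in $\Arr\cat{C}$, so it also strengthens Hovey's comparison of module categories.

The first two sections are about monoidal model categories in general. In Section~\ref{sec-unit} we show that $QS\otimes Z\to Z$ is a weak equivalence for every object $Z$, where $QS$ is the cofibrant replacement of the unit. Muro~\cite{muro-moduli,muro-unit} introduced this as an additional hypothesis, the very strong unit axiom, and observed that it held in all examples known to him. In Section~\ref{sec-pushouts} we isolate a class of \textbf{tame} maps and prove that, in the stable case, every pushout along a tame map is a homotopy pushout. In particular $\cat{C}$ is left proper, and even $h$-monoidal in the sense of Batanin and Berger~\cite{batanin-berger}. Section~\ref{sec-cells} shows that Smith ideals built from suitable cells are tame, and Section~\ref{sec-main} deduces the main theorem.

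Section~\ref{sec-sharp} tests the remaining hypotheses. Stability is necessary, already for monoids, and admissibility cannot be omitted. The condition in~(2) cannot be omitted either. We construct an operad with finite-dimensional entries, in a combinatorial stable category whose objects are all cofibrant and fibrant, for which both model structures exist but the cokernel is not a Quillen equivalence. The condition in~(2) is verified for the categories listed above in an appendix.

Some questions remain. We do not know whether admissibility of $O$ forces Smith $O$-ideals to form a model category. We also do not know whether the commutative operad can behave like our counterexample.

We fix the following conventions. The letter $\cat{C}$ stands for a closed symmetric monoidal model category in the sense of~\cite[Definition~4.2.6]{hovey-model}, with unit $S$ and cofibrant replacement functor $Q$. The pushout product of maps is $f\boxprod g$. A class of maps is \textbf{saturated} if it contains the isomorphisms and is closed under pushouts, transfinite compositions, and retracts. If $\cat{S}$ is saturated, so is the class of all $f$ with $f\boxprod g\in\cat{S}$, for any fixed $g$. A \textbf{transferred} model structure on a category of algebras has its weak equivalences and fibrations created by the forgetful functor, and is cofibrantly generated by the free maps on the generators. For monoids and modules we take for granted, as in~\cite{hovey-smith}, the smallness condition of~\cite{schwede-shipley} needed to construct it. That condition is automatic if $\cat{C}$ is locally presentable.

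\section{The unit of a symmetric monoidal model category}\label{sec-unit}

This section needs neither stability nor the monoid axiom. Write $E=QS$, and let $q\colon E\to S$ be the given trivial fibration. The unit axiom asks that $q\otimes X$ be a weak equivalence for cofibrant $X$. By~\cite[Lemma~4.2.7]{hovey-model}, it is equivalent to ask that $q^{*}\colon W\to\Hom(E,W)$ be a weak equivalence for fibrant $W$. We will use both forms at once.

Fix a cylinder object
\[
E\amalg E\xrightarrow{(i_{0},i_{1})}C\xrightarrow{\pi}E.
\]
Thus $(i_{0},i_{1})$ is a cofibration, and $i_{0}$ and $i_{1}$ are trivial cofibrations.

\begin{theorem}\label{thm-unit}
The map $q\otimes Z\colon E\otimes Z\to Z$ is a weak equivalence for every object $Z$ of $\cat{C}$.
\end{theorem}

\begin{proof}
It suffices to give $q\otimes Z$ a right and a left inverse in $\sho\cat{C}$. The composite $E\otimes QZ\to E\otimes Z\to Z$ equals $E\otimes QZ\to QZ\to Z$, which is a weak equivalence. This gives a right inverse.

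The maps $E\otimes q$ and $q\otimes E$ from $E\otimes E$ to $E$ agree after composition with $q$. Hence the square
\[
\begin{CD}
(E\amalg E)\otimes E @>(E\otimes q,\ q\otimes E)>> E\\
@VVV @VVqV\\
C\otimes E @>>q\pi\otimes q> S
\end{CD}
\]
commutes. Its left side is a cofibration, so it has a lift $H\colon C\otimes E\to E$.

Choose a weak equivalence $r\colon E\otimes Z\to W$ with $W$ fibrant. Let $a\colon Z\to\Hom(E,W)$ be adjoint to $r$, and let $h\colon E\otimes Z\to\Hom(C,W)$ be adjoint to $r\circ(H\otimes Z)$. Comparing adjoints gives
\[
i_{0}^{*}h=a\circ(q\otimes Z)\quad\text{and}\quad i_{1}^{*}h=q^{*}\circ r.
\]
Now $i_{0}^{*}$ and $i_{1}^{*}$ are trivial fibrations, and $q^{*}r$ is a weak equivalence. So $h$ is a weak equivalence, and therefore so is $a\circ(q\otimes Z)$. This gives a left inverse.
\end{proof}

\section{Homotopy pushouts in the stable case}\label{sec-pushouts}

In this section $\cat{C}$ is stable and satisfies the monoid axiom. Our goal is to recognize homotopy pushouts among objects that are not cofibrant.

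Let $\cat{A}$ be the smallest saturated class containing the maps $Z\otimes w$, where $Z$ is any object and $w$ is a trivial cofibration. Its members are the retracts of transfinite compositions of pushouts of such maps. So the monoid axiom~\cite{schwede-shipley} says exactly that $\cat{A}$ consists of weak equivalences.

\begin{definition}\label{defn-tame}
A map $f$ is \textbf{tame} if $f\boxprod w\in\cat{A}$ for every trivial cofibration $w$.
\end{definition}

This is a weak homotopy extension property, modeled on the pseudo-cofibrations of~\cite{muro-unit}. Every cofibration $i$ is tame, and so are $Z\otimes i$ and $0\to Z$ for arbitrary $Z$.

\begin{theorem}\label{thm-pushout}
Suppose $\cat{C}$ is stable and satisfies the monoid axiom. If $f$ is tame, then every pushout square
\[
\begin{CD}
X @>f>> Y\\
@VVV @VVV\\
W @>>> P
\end{CD}
\]
is a homotopy pushout.
\end{theorem}

The proof compares $P$ with a double mapping cylinder. The real work is to see that this cylinder is homotopy invariant, and that takes two lemmas. Call $K$ \textbf{flat} if $(-)\otimes K$ preserves weak equivalences. By Theorem~\ref{thm-unit}, $E$ is flat.

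\begin{lemma}\label{lem-flat}
Suppose $K$ is cofibrant, and is either zero or $\otimes^{L}$-invertible in $\sho\cat{C}$. Then $K$ is flat.
\end{lemma}

\begin{proof}
By the monoid axiom and Ken Brown's lemma~\cite[Lemma~1.1.12]{hovey-model}, each functor $Z\otimes(-)$ preserves weak equivalences between cofibrant objects. So flatness of a cofibrant object depends only on its isomorphism class in $\sho\cat{C}$. This settles the zero case.

For cofibrant $K$, let $\alpha_{Z,K}\colon Z\otimes^{L}K\to Z\otimes K$ be the map of $\sho\cat{C}$ represented by $QZ\otimes K\to Z\otimes K$. It is natural for maps of $Z$ in $\cat{C}$, and is an isomorphism for cofibrant $Z$. The object $K$ is flat exactly when it is an isomorphism for all $Z$. Naturality of $\alpha_{-,K'}$ for the map $QZ\otimes K\to Z\otimes K$ gives
\begin{equation}\label{eq-assembly}
\alpha_{Z,K\otimes K'}=\alpha_{Z\otimes K,K'}\circ(\alpha_{Z,K}\otimes^{L}K').
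\end{equation}

Suppose $K$ is invertible, with cofibrant inverse $K'$. Then $K\otimes K'\cong E$ in $\sho\cat{C}$, so the left side of~\eqref{eq-assembly} is an isomorphism. Since $(-)\otimes^{L}K'$ is an equivalence, $\alpha_{Z,K}$ is a split monomorphism. This holds for every $Z$ and every invertible cofibrant $K$, so $\alpha_{Z\otimes K,K'}$ is a split monomorphism too. It is a split epimorphism by~\eqref{eq-assembly}, hence an isomorphism. Using~\eqref{eq-assembly} once more, we see that $\alpha_{Z,K}$ is an isomorphism.
\end{proof}

Let $\cat{D}$ be the category of diagrams $A=(A_{1}\to A_{0}\leftarrow A_{2})$ in $\cat{C}$, with objectwise weak equivalences and fibrations~\cite[Theorem~5.1.3]{hovey-model}. It is stable, because suspensions and loops are computed objectwise. Given a span $s=(Y\leftarrow X\to W)$, define $F_{s}\colon\cat{D}\to\cat{C}$ by the pushout
\[
\begin{CD}
X\otimes(A_{1}\amalg A_{2}) @>>> X\otimes A_{0}\\
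@VVV @VVV\\
(Y\otimes A_{1})\amalg(W\otimes A_{2}) @>>> F_{s}(A).
\end{CD}
\]

\begin{lemma}\label{lem-cylinder}
Let $B=(E\xrightarrow{i_{0}}C\xleftarrow{i_{1}}E)$. An objectwise weak equivalence of spans $s\to s'$ induces a weak equivalence $F_{s}(B)\to F_{s'}(B)$.
\end{lemma}

The idea is the familiar one that functors enriched in spectra are exact. To make it precise we use the $\infty$-category $\cat{M}_{\infty}$ obtained by inverting the weak equivalences of a model category $\cat{M}$, or equivalently those between its cofibrant objects. Homotopy pushouts and pullbacks in $\cat{M}$ compute pushouts and pullbacks in $\cat{M}_{\infty}$~\cite[Section~7.5]{cisinski}, so $\cat{M}_{\infty}$ is stable if $\cat{M}$ is. We also use~\cite[Corollary~1.4.2.14]{lurie}: a functor $F$ of stable $\infty$-categories preserves finite colimits if it preserves zero objects and the canonical maps $\Sigma FA\to F\Sigma A$ are equivalences.

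\begin{proof}
The functor $F_{s}$ preserves colimits, and $F_{s}(A\otimes K)\cong F_{s}(A)\otimes K$ naturally. Put
\[
P_{1}K=(K\to K\leftarrow0),\quad P_{0}K=(0\to K\leftarrow0),\quad P_{2}K=(0\to K\leftarrow K).
\]
Then $F_{s}$ sends these to $Y\otimes K$, $X\otimes K$, and $W\otimes K$. A trivial cofibration $A\to A'$ in $\cat{D}$ is a composite of pushouts of $P_{1}w_{1}$, $P_{2}w_{2}$, and $P_{0}w_{0}$, where the $w_{i}$ are its relative latching maps. These are trivial cofibrations, so $F_{s}(A)\to F_{s}(A')$ lies in $\cat{A}$. By Ken Brown's lemma, the restriction of $F_{s}$ to cofibrant objects induces a functor $\cat{D}_{\infty}\to\cat{C}_{\infty}$. It preserves zero objects.

Choose a cofibration $E\to D$ with $D$ weakly contractible, let $T=D/E$, and let $\sigma$ be the pushout square defining $T$. For cofibrant $Z$, the square $Z\otimes\sigma$ exhibits $Z\otimes T$ as $\Sigma Z$. Taking $Z$ to be a desuspension of $S$ shows that $T$ is invertible. By Lemma~\ref{lem-flat}, all four vertices of $\sigma$ are flat. Hence $Z\otimes\sigma$ is weakly equivalent to $QZ\otimes\sigma$, and so is a homotopy pushout, for \emph{every} $Z$.

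If $A$ is cofibrant in $\cat{D}$, then $A\otimes\sigma$ is a square of cofibrant objects exhibiting $A\otimes T$ as the suspension of $A\otimes E\simeq A$. Its image $F_{s}(A)\otimes\sigma$ is a homotopy pushout. Therefore $F_{s}\colon\cat{D}_{\infty}\to\cat{C}_{\infty}$ commutes with suspension, and so preserves finite colimits.

The same is true of $F_{s'}$. The transformation $F_{s}\to F_{s'}$ is an equivalence on each $P_{i}E$, since $E$ is flat. So it is an equivalence on everything built from these by finite homotopy colimits. This includes $B$, which is the homotopy pushout of
\[
P_{1}E\amalg P_{2}E\longleftarrow P_{0}E\amalg P_{0}E\longrightarrow P_{0}C\simeq P_{0}E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pushout}]
We can now follow the classical argument for Hurewicz cofibrations. Let $s=(Y\xleftarrow{f}X\to W)$, and put
\[
B'=(C\xrightarrow{=}C\xleftarrow{i_{1}}E),\qquad B''=(E\xrightarrow{=}E\xleftarrow{=}E).
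\]
There are maps $(i_{0},1,1)\colon B\to B'$ and $(\pi,\pi,1)\colon B'\to B''$, and the second has the section $(i_{1},i_{1},1)$. We have
\[
F_{s}(B')=(Y\otimes C)\amalg_{X\otimes E}(W\otimes E)\quad\text{and}\quad F_{s}(B'')=P\otimes E.
\]
The map $F_{s}(B)\to F_{s}(B')$ is a pushout of $f\boxprod i_{0}$. The section $F_{s}(B'')\to F_{s}(B')$ is a pushout of $Y\otimes i_{1}$. Both lie in $\cat{A}$. Together with Theorem~\ref{thm-unit}, this shows that the natural map $F_{s}(B)\to P\otimes E\to P$ is a weak equivalence.

Choose a weak equivalence $s'\to s$, where $s'$ is a span of cofibrations between cofibrant objects, with pushout $P'$. Cofibrations are tame, so $F_{s'}(B)\to P'$ is a weak equivalence as well. By Lemma~\ref{lem-cylinder}, $P'\to P$ is a weak equivalence, as required.
\end{proof}

Tame maps are closed under pushouts, so the following is immediate.

\begin{corollary}\label{cor-proper}
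Suppose $\cat{C}$ is stable and satisfies the monoid axiom. Then $\cat{C}$ is left proper. More generally, for every object $Z$ and cofibration $i$, cobase change along any pushout of $Z\otimes i$ preserves weak equivalences. Thus $\cat{C}$ is $h$-monoidal in the sense of~\cite{batanin-berger}.
\end{corollary}

\section{Cell algebras in the arrow category}\label{sec-cells}

We next show that attaching cells to a Smith ideal keeps it tame. Symmetric groups enter into the attaching process, so we begin with an equivariant form of Definition~\ref{defn-tame}.

For a finite group $G$, let $\cat{C}^{G}$ be the category of objects with $G$-action, with the diagonal action on tensor products. We write $G\cdot f$ for the $G$-map induced from a map $f$ of $\cat{C}$. Let $\cat{A}_{G}$ be the saturated class generated by the maps $Z\otimes w$, where $Z\in\cat{C}^{G}$ and $w$ is a trivial cofibration of $\cat{C}$ with trivial action.

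\begin{definition}\label{defn-equivariant}
A $G$-map $f$ is \textbf{tame} if $f\boxprod w\in\cat{A}_{G}$ for every trivial cofibration $w$ of $\cat{C}$. It is \textbf{freely tame} if it lies in the saturated class generated by the maps $G\cdot g$ with $g$ tame in $\cat{C}$. A map $k$ of $\cat{C}$ is \textbf{symmetric} if $k^{\boxprod n}$ is a tame $\Sigma_{n}$-map for all $n\geq1$.
\end{definition}

The last condition is related to the symmetric $h$-monoidality of Pavlov and Scholbach~\cite{pavlov-scholbach}. It differs in asking for no acyclicity of symmetric powers. For example, it holds for the generating cofibrations of chain complexes over $\Z$, a category that is not symmetric $h$-monoidal.

\begin{lemma}\label{lem-calculus}
Let $G$ be a finite group.
\begin{enumerate}
\item Tame $G$-maps form a saturated class that is closed under $\boxprod$ and contains every map $0\to Z$. In particular, it is closed under $Z\otimes(-)$.
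\item Restriction along a homomorphism of finite groups preserves tame maps, and so does its left adjoint. In particular, freely tame maps are tame.
\item Restriction to a subgroup preserves freely tame maps.
\item Let $u$ be a $(G\times\Sigma_{n})$-map, let $k$ be a map of $\cat{C}$, and let $v=(u\boxprod k^{\boxprod n})/\Sigma_{n}$. If $u$ is tame and $k$ is symmetric, then $v$ is a tame $G$-map. If $u$ is freely tame and $k$ is tame, then $v$ is a freely tame $G$-map.
\end{enumerate}
\end{lemma}

\begin{proof}
In part~(1), only closure under $\boxprod$ needs comment. If $f$ is tame, then $f\boxprod(Z\otimes w)\cong Z\otimes(f\boxprod w)$ lies in $\cat{A}_{G}$, so $f\boxprod(-)$ preserves $\cat{A}_{G}$. Apply this to $g\boxprod w$ for a second tame map $g$.

The functors in part~(2) preserve colimits and commute with tensoring by objects of $\cat{C}$. They therefore preserve the classes $\cat{A}_{G}$ and commute with $(-)\boxprod w$. For part~(3), the restriction of $G\cdot g$ to $H$ is a coproduct of copies of $H\cdot g$.

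The first claim of part~(4) follows from parts~(1) and~(2). For the second, the maps $u$ satisfying the conclusion form a saturated class, so we may take $u=(G\times\Sigma_{n})\cdot g$ with $g$ tame. Then $v\cong G\cdot(g\boxprod k^{\boxprod n})$, and $g\boxprod k^{\boxprod n}$ is tame by part~(1).
\end{proof}

All our operads are colored and symmetric, unless we say otherwise. An operad $\cat{O}$ has an entry $\cat{O}(\bc;c)$ for each list $\bc=(c_{1},\dots,c_{m})$ of colors and each color $c$. The stabilizer $\Aut(\bc)\subseteq\Sigma_{m}$ of the list acts on this entry.

We recall the standard description of cell attachments. It goes back to Elmendorf and Mandell~\cite{elmendorf-mandell} and Harper~\cite{harper}; for the form below see~\cite[Sections~4 and~5]{white-yau-bousfield} or~\cite[Sections~4 and~5]{pavlov-scholbach}.

\begin{proposition}\label{prop-filtration}
Suppose $\cat{O}$ is an operad in a bicomplete closed symmetric monoidal category. Each $\cat{O}$-algebra $B$ has an enveloping operad $\cat{O}_{B}$, natural in $B$, with the following properties.
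\begin{enumerate}
\item We have $\cat{O}_{B}(\varnothing;c)=B_{c}$, and $\cat{O}_{B}=\cat{O}$ if $B$ is initial. Each entry of $\cat{O}_{B}$ preserves filtered colimits in $B$.
\item Let $B\to B'$ be a pushout of the free map on a map $\kappa$ concentrated in one color $b$. Then $\cat{O}_{B}(\bc;c)\to\cat{O}_{B'}(\bc;c)$ is the composite of a sequence of $\Aut(\bc)$-maps, indexed by $n\geq1$, whose $n$th term is an equivariant pushout of
\[
\cat{O}_{B}(\bc,b^{n};c)\otimes_{\Sigma_{n}}\kappa^{\boxprod n}.
\]
Here $b^{n}$ denotes $n$ copies of $b$.
\end{enumerate}
\end{proposition}

We will apply this to the closed symmetric monoidal category $(\Arr\cat{C},\boxprod)$ of~\cite[Theorem~1.2]{hovey-smith}. The domain and codomain functors have left adjoints $L_{0}X=1_{X}$ and $L_{1}X=(0\to X)$. The functor $L_{1}$ is strong symmetric monoidal, and $u\boxprod L_{1}X=u\otimes X$.

An entry of an operad $\cat{O}$ in $(\Arr\cat{C},\boxprod)$ is an $\Aut(\bc)$-map of $\cat{C}$. We call $\cat{O}$ \textbf{tame}, or \textbf{freely tame}, if all its entries are so. The main example is $\cat{O}=L_{1}O$ for an operad $O$ in $\cat{C}$, whose algebras are the \textbf{Smith $O$-ideals} of~\cite{white-yau-smith}. By Lemma~\ref{lem-calculus}(1), $L_{1}O$ is \emph{always} tame. It is freely tame if $O$ is $\Sigma$-cofibrant. It is also freely tame if $O$ is the symmetrization of a nonsymmetric operad, since then each entry has the form $\Aut(\bc)\cdot(0\to Z)$.

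Given a set $\cat{K}$ of maps of $\cat{C}$, a \textbf{$\cat{K}$-cell algebra} is an $\cat{O}$-algebra obtained from the initial one by a transfinite composition of pushouts of free maps on $L_{0}k$ or $L_{1}k$, each concentrated in one color, with $k\in\cat{K}$.

\begin{theorem}\label{thm-cells}
Suppose $\cat{O}$ is an operad in $(\Arr\cat{C},\boxprod)$ and $\cat{K}$ is a set of cofibrations of $\cat{C}$. Assume either that $\cat{O}$ is freely tame, or that $\cat{O}$ is tame and the maps of $\cat{K}$ are symmetric. Then, for every $\cat{K}$-cell algebra $B$, each arrow $B_{c}$ is tame.
\end{theorem}

\begin{proof}
Let $\cat{U}_{G}$ be the class of freely tame $G$-maps in the first case, and of tame $G$-maps in the second. Consider a morphism from a $G$-map $u\colon X\to Y$ to a $G$-map $u'\colon X'\to Y'$. Call it \textbf{good} if its corner map $Y\amalg_{X}X'\to Y'$ lies in $\cat{U}_{G}$.

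The corner map of a pushout is a pushout of the corner map. The corner map of a transfinite composition is a transfinite composition of pushouts of the corner maps. So good morphisms are closed under both operations. Moreover, if $u\in\cat{U}_{G}$ and $u\to u'$ is good, then $u'\in\cat{U}_{G}$, because $u'$ is a pushout of $u$ followed by the corner map.

Let $B_{\beta}$ be the stages in the construction of $B$. We prove by transfinite induction that every entry $\cat{O}_{B_{\beta}}(\bc;c)$ lies in $\cat{U}_{\Aut(\bc)}$, and that its map to $\cat{O}_{B_{\beta+1}}(\bc;c)$ is good. The first assertion holds for $\beta=0$ by hypothesis. For larger $\beta$ it follows from the second assertion at earlier stages, by the previous paragraph and Proposition~\ref{prop-filtration}(1).

For the second assertion, let $G=\Aut(\bc)$ and $u=\cat{O}_{B_{\beta}}(\bc,b^{n};c)$, where $b$ is the color of the new cell $\kappa$. By Lemma~\ref{lem-calculus}(2) and~(3), $u\in\cat{U}_{G\times\Sigma_{n}}$. It suffices to see that the morphism displayed in Proposition~\ref{prop-filtration}(2) is good.

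If $\kappa=L_{1}k$, the $n$-fold pushout product of $\kappa$ in $(\Arr\cat{C},\boxprod)$ is $L_{1}(k^{\boxprod n})$. The displayed morphism then has corner map $(u\boxprod k^{\boxprod n})/\Sigma_{n}$, which lies in $\cat{U}_{G}$ by Lemma~\ref{lem-calculus}(4).

If $\kappa=L_{0}k$, its source and target are isomorphisms of $\cat{C}$. Such objects of $\Arr\cat{C}$ are closed under colimits and under $\boxprod$ with any arrow. So the source and target of the displayed morphism are isomorphisms, and hence so is its corner map.

This completes the induction. The theorem is the case $\bc=\varnothing$.
\end{proof}

To use the second case we need a supply of symmetric cells. They do not have to generate all cofibrations. It is enough that they can be used to resolve every object.

\begin{definition}\label{defn-enough}
Suppose $\cat{C}$ is cofibrantly generated. We say that $\cat{C}$ has \textbf{enough symmetric cofibrations} if one of the following holds.
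\begin{enumerate}
\item The generating cofibrations are symmetric.
\item The category $\cat{C}$ is locally presentable, and there is a set $\cat{K}$ of symmetric cofibrations such that every map with the right lifting property with respect to $\cat{K}$ is a weak equivalence.
\end{enumerate}
\end{definition}

Let $\cat{V}$ be pointed simplicial sets, or unbounded chain complexes of abelian groups with the projective model structure. We call $\cat{C}$ \textbf{simplicial} or \textbf{differential graded}, respectively, if there is a colimit-preserving strong symmetric monoidal functor $\iota\colon\cat{V}\to\cat{C}$ such that $(X,V)\mapsto X\otimes\iota V$ is a Quillen bifunctor. This does not force $S$ to be cofibrant. The next theorem is proved in the appendix.

\begin{theorem}\label{thm-enough}
Suppose $\cat{C}$ is cofibrantly generated and stable. Then $\cat{C}$ has enough symmetric cofibrations in each of the following cases.
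\begin{enumerate}
\item $\cat{C}$ is combinatorial, and either simplicial or differential graded.
\item $\cat{C}$ is simplicial, and its generating cofibrations have the form $X\otimes\iota v$ with $v$ a monomorphism.
\item $\cat{C}$ is additive and $\mathbb{Q}$-linear.
\item $\cat{C}$ is the category of modules over a finite-dimensional cocommutative Hopf algebra, with the stable model structure and the usual symmetry.
\end{enumerate}
\end{theorem}

Case~(2) covers topological categories whose cells are built from spheres and disks, such as $S$-modules and equivariant orthogonal spectra.

\section{The cokernel functor on algebras over an operad}\label{sec-main}

We are now ready for the main theorem. We use the following results of~\cite{hovey-smith}. The category $\Arr\cat{C}$ has a projective and an injective model structure, both with objectwise weak equivalences (Theorems~3.1 and~2.1 there). The projectively cofibrant arrows are the cofibrations between cofibrant objects, and the injectively fibrant arrows are the fibrations between fibrant objects. For pointed $\cat{C}$, the functor
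\[
\coker\colon(\Arr\cat{C},\boxprod)\to(\Arr\cat{C},\otimes)
\]
is strong symmetric monoidal, with right adjoint $\ker$ (Theorem~1.4). It is left Quillen from the projective to the injective structure (Proposition~4.1), and is a Quillen equivalence if $\cat{C}$ is stable (Theorem~4.3).

An operad $\cat{O}$ in $(\Arr\cat{C},\boxprod)$ therefore gives an operad $\coker\cat{O}$ in $(\Arr\cat{C},\otimes)$. The adjunction lifts to their categories of algebras, and is computed there on underlying arrows. We transfer the projective structure to $\cat{O}$-algebras and the injective structure to $\coker\cat{O}$-algebras, when this is possible.

For $\cat{O}=L_{1}O$, a $\coker\cat{O}$-algebra is a map of $O$-algebras. Recall that $O$ is \textbf{admissible} if $O$-algebras have a transferred model structure. In that case the injective structure on maps of $O$-algebras is the transferred structure on $\coker\cat{O}$-algebras.

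Call an arrow $f\colon X\to Y$ \textbf{exact} if the pushout square defining $Y/X$ is a homotopy pushout. Equivalently, $\coker f'\to\coker f$ is a weak equivalence for a projectively cofibrant replacement $f'\to f$. Note that if $g\to f$ is a weak equivalence and $g$ is exact, then $f$ is exact if and only if $\coker g\to\coker f$ is a weak equivalence. An $\cat{O}$-algebra is exact if its arrow in each color is so.

\begin{lemma}\label{lem-exact}
Suppose $\cat{C}$ is stable, $f$ is exact, and $p$ is injectively fibrant. Then a map $\coker f\to p$ is a weak equivalence if and only if its adjoint $f\to\ker p$ is so.
\end{lemma}

\begin{proof}
Precompose the two maps with the weak equivalences $\coker f'\to\coker f$ and $f'\to f$. The composites are adjoint, so~\cite[Theorem~4.3]{hovey-smith} applies.
\end{proof}

\begin{theorem}\label{thm-main}
Suppose $\cat{C}$ is a cofibrantly generated stable symmetric monoidal model category satisfying the monoid axiom, and $\cat{O}$ is an operad in $(\Arr\cat{C},\boxprod)$. Assume either that $\cat{O}$ is freely tame, or that $\cat{O}$ is tame and $\cat{C}$ has enough symmetric cofibrations.
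\begin{enumerate}
\item If $\cat{O}$-algebras and $\coker\cat{O}$-algebras have transferred model structures, then the cokernel is a Quillen equivalence between them.
\item Suppose $\cat{C}$ is combinatorial and $\coker\cat{O}$-algebras have a transferred model structure, with fibrant replacement functor $\Phi$. Then there is an endofunctor $\Gamma$ of $\cat{O}$-algebras, with a natural weak equivalence $\Gamma\to1$, such that $\coker\Gamma$ and $\ker\Phi$ preserve weak equivalences and are inverse to each other up to zigzags of natural weak equivalences.
\end{enumerate}
\end{theorem}

In part~(2) no model structure on $\cat{O}$-algebras is assumed. The conclusion implies that the two categories have equivalent localizations, both as ordinary categories and as $\infty$-categories.

\begin{proof}
If $\cat{O}$ is freely tame, or if the generating cofibrations are symmetric, let $\cat{K}$ be the set of generating cofibrations. Otherwise, let $\cat{K}$ be as in Definition~\ref{defn-enough}(2). By Theorems~\ref{thm-cells} and~\ref{thm-pushout}, every retract of a $\cat{K}$-cell algebra is exact.

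When $\cat{C}$ is locally presentable, so is the category of $\cat{O}$-algebras. The small object argument then gives a natural map $\Gamma B\to B$ from a $\cat{K}$-cell algebra which has, in each color, the right lifting property with respect to $L_{0}\cat{K}\cup L_{1}\cat{K}$. By adjunction both of its components have the right lifting property with respect to $\cat{K}$, so it is a weak equivalence.

For part~(1), the kernel preserves fibrations and trivial fibrations of algebras because it does so for arrows. By Lemma~\ref{lem-exact}, it remains to see that every cofibrant algebra $B$ is exact. If $\cat{K}$ is the set of generating cofibrations, then $B$ is a retract of a $\cat{K}$-cell algebra. Otherwise $\cat{C}$ is locally presentable, and $\Gamma B\to B$ is a weak equivalence of cofibrant algebras. The left Quillen functor $\coker$ takes it to a weak equivalence. Since $\Gamma B$ is exact, so is $B$.

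For part~(2), the cokernel preserves weak equivalences between exact algebras, and the kernel preserves those between fibrant algebras. So $\coker\Gamma$ and $\ker\Phi$ preserve all weak equivalences. Consider the natural maps
\[
B\longleftarrow\Gamma B\longrightarrow\ker\Phi\coker\Gamma B
\quad\text{and}\quad
\coker\Gamma\ker\Phi p\longrightarrow\Phi p\longleftarrow p.
\]
Those pointing left are weak equivalences by construction. Those pointing right are adjoint to the weak equivalences $\coker\Gamma B\to\Phi\coker\Gamma B$ and $\Gamma\ker\Phi p\to\ker\Phi p$. They are weak equivalences by Lemma~\ref{lem-exact}.
\end{proof}

Taking $\cat{O}=L_{1}O$ gives the promised extension of the theorem of White and Yau.

\begin{corollary}\label{cor-operads}
Suppose $\cat{C}$ is cofibrantly generated and stable and satisfies the monoid axiom, and $O$ is a colored operad in $\cat{C}$. Assume that $O$ is nonsymmetric, or that $O$ is $\Sigma$-cofibrant, or that $\cat{C}$ has enough symmetric cofibrations.
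\begin{enumerate}
\item The cokernel is a Quillen equivalence from Smith $O$-ideals to maps of $O$-algebras whenever both transferred model structures exist.
\item If $\cat{C}$ is combinatorial and $O$ is admissible, then the derived cokernel and kernel are inverse equivalences between the homotopy theories of Smith $O$-ideals and of maps of $O$-algebras.
\end{enumerate}
\end{corollary}

For monoids and modules the model structures always exist, by Corollaries~2.3 and~3.3 of~\cite{hovey-smith}.

\begin{corollary}\label{cor-monoids}
Suppose $\cat{C}$ is cofibrantly generated and stable and satisfies the monoid axiom.
\begin{enumerate}
\item Smith ideals and monoid homomorphisms are Quillen equivalent via the cokernel.
\item If a Smith ideal $j$ is tame as a map of $\cat{C}$, then $j$-modules and $\coker j$-modules are Quillen equivalent via the cokernel. This applies if $j$ is a cofibrant Smith ideal, and also if $j$ is merely a cofibration in $\cat{C}$.
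\end{enumerate}
\end{corollary}

\begin{proof}
The associative operad is nonsymmetric, which gives part~(1). By Theorem~\ref{thm-cells}, it also follows that cofibrant Smith ideals are tame. Modules over $j$ are algebras over an operad whose only nonzero entry is the arrow $j$, in arity one. This operad is freely tame when $j$ is tame.
\end{proof}

\section{The necessity of the hypotheses}\label{sec-sharp}

Three hypotheses of the previous section are examined here: stability, admissibility, and the existence of enough symmetric cofibrations. We start with a converse to Corollary~\ref{cor-monoids}.

\begin{theorem}\label{thm-converse}
Suppose $\cat{C}$ is pointed and cofibrantly generated and satisfies the monoid axiom. The cokernel is a Quillen equivalence from Smith ideals to monoid homomorphisms if and only if $\cat{C}$ is stable.
\end{theorem}

\begin{proof}
Suppose the cokernel is a Quillen equivalence. We show that $\Sigma$ is fully faithful and essentially surjective on $\sho\cat{C}$.

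Let $X$ be cofibrant, and let $f$ be a cofibration from $X$ to a weakly contractible object. The free Smith ideal $\coprod_{n\geq0}f^{\boxprod n}$ is cofibrant, so its derived unit is a weak equivalence. Its cokernel square is therefore weakly equivalent to the kernel square of a fibrant arrow, and so is a homotopy pullback. The cokernel square of $f$ is a retract of this one, so it is a homotopy pullback too. Thus the unit $X\to\Omega\Sigma X$ is an isomorphism, and $\Sigma$ is fully faithful.

Next we claim that $E\otimes j$ is projectively cofibrant for every cofibrant Smith ideal $j\colon I\to R$. This is a standard argument about semicofibrant objects~\cite{lewis-mandell}, carried out in the monoidal model category $(\Arr\cat{C},\boxprod)$. If $L_{1}S\to j$ is a cofibration of arrows, then $j\boxprod(-)$ preserves cofibrations, by the pushout product axiom. By the proof of~\cite[Lemma~6.2]{schwede-shipley}, attaching a cell $\kappa$ to the monoid $j$ is a countable composite of pushouts of maps obtained by applying $j^{\boxprod(n+1)}\boxprod(-)$ to the $n$-fold pushout product of $\kappa$. It is therefore a cofibration of arrows. By induction and passage to retracts, $L_{1}S\to j$ is a cofibration for all cofibrant $j$. Applying $L_{1}E\boxprod(-)$ proves the claim.

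Now let $Y$ be cofibrant, and make $S\amalg Y$ a monoid with zero multiplication on $Y$. The homomorphism $S\to S\amalg Y$ is weakly equivalent to $\coker j$ for some cofibrant $j\colon I\to R$. By Theorem~\ref{thm-unit}, the arrows
\[
E\to E\amalg(E\otimes Y)\quad\text{and}\quad\coker(E\otimes j)
\]
are then weakly equivalent. The homotopy cofiber of the first is $Y$. By the claim, that of the second is $\Sigma(E\otimes I)$. So $\Sigma$ is essentially surjective.
\end{proof}

Since Corollary~\ref{cor-operads}(2) needs no model structure on Smith ideals, one might hope to drop admissibility as well. Commutative differential graded algebras over $\F_{p}$, for $p$ odd, show that this is impossible. If $R\to R'$ is a surjection of such algebras and $r$ lifts a cycle $z$ of degree $2$, then $r^{p}$ is a cycle. So the $p$th power of every class in $H_{2}R'$ comes from $H_{2p}R$. This property of a map is invariant under weak equivalence, and it fails for $\F_{p}\to\F_{p}[z]$. That map is therefore not weakly equivalent to any cokernel.

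The last hypothesis is the most delicate.

\begin{theorem}\label{thm-counterexample}
There is a combinatorial stable symmetric monoidal model category $\cat{C}$, satisfying the monoid axiom and with all objects cofibrant and fibrant, and a one-colored operad $O$ in $\cat{C}$ with the following properties.
\begin{enumerate}
\item The categories of $O$-algebras, maps of $O$-algebras, and Smith $O$-ideals all have transferred model structures.
\item The cokernel is not a Quillen equivalence from Smith $O$-ideals to maps of $O$-algebras.
\end{enumerate}
\end{theorem}

The underlying symmetric monoidal category is the ind-completion of a category studied by Venkatesh~\cite{venkatesh}, now called $\mathrm{Ver}_{4}^{+}$. It is known that symmetric powers in this category do not preserve monomorphisms. We choose coefficients that retain this defect while making the symmetric square preserve acyclic objects.

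\begin{proof}
Let $\cat{C}$ be the category of modules over the Hopf algebra $P=\F_{2}[d]/(d^{2})$, with $d$ primitive. Give it the stable model structure~\cite[Theorem~2.2.12 and Proposition~4.2.15]{hovey-model}. The cofibrations are the injections, the fibrations are the surjections, and $0\to P$ is the generating trivial cofibration. Every module is a sum of copies of $\F_{2}$ and $P$, so the weak equivalences are the isomorphisms on $d$-homology. The monoid axiom holds because all objects are cofibrant. We give $\cat{C}$ the symmetry
\[
\tau(v\otimes v')=v'\otimes v+dv'\otimes dv.
\]

Let $A$ be the free $P$-module on $a$ and $b$. Define a module map $t\colon A\to A$ by $ta=db$ and $tb=0$. Then $t^{2}=0$, so $1+t$ defines an action of $\Sigma_{2}$. Let $O(1)=\F_{2}$, let $O(2)=A$, and let $O(n)=0$ for all other $n$. On a tensor square $V^{\otimes2}$ we write $t=1+\tau$, so that $\otimes_{\Sigma_{2}}$ is the tensor product over $\F_{2}[t]/(t^{2})$.

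We first show that $M=A\otimes_{\Sigma_{2}}P^{\otimes2}$ is acyclic. Write $x$ and $y=dx$ for the basis of $P$, and omit tensor signs in $P^{\otimes2}$. Then
\[
t(xx)=yy=d(xy)\quad\text{and}\quad t(xy)=xy+yx=d(xx).
\]
So $P^{\otimes2}$ is free over $\F_{2}[t]/(t^{2})$ on $xx$ and $xy$. In this basis $M=A\oplus A$, with differential $(\alpha,\beta)\mapsto(d\alpha+t\beta,\ t\alpha+d\beta)$. The images of $(a,0)$, $(b,0)$, $(0,a)$, and $(0,b)$ are
\[
(da,db),\quad(db,0),\quad(db,da),\quad(0,db).
\]
These are linearly independent and $M$ has dimension $8$, so $M$ is acyclic.

Now we construct the model structures. Homology commutes with filtered colimits. So by the transfer criterion~\cite[Lemma~2.3]{schwede-shipley}, it suffices to see that attaching one generating trivial cofibration to an algebra $B$ is a weak equivalence. The entry $O_{B}(n)$ is the coequalizer of the two standard maps
\[
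\coprod_{r\geq0}O(n+r)\otimes_{\Sigma_{r}}(O\circ B)^{\otimes r}\rightrightarrows\coprod_{r\geq0}O(n+r)\otimes_{\Sigma_{r}}B^{\otimes r},
\]
where $O\circ B$ is the free algebra on $B$. Hence $O_{B}(2)=A$ and $O_{B}(n)=0$ for $n>2$. By Proposition~\ref{prop-filtration}, attaching $0\to P$ gives the inclusion
\[
B\to B\oplus(O_{B}(1)\otimes P)\oplus M.
\]
This is a weak equivalence, since $Z\otimes P$ is acyclic for all $Z$. So $O$ is admissible, and maps of $O$-algebras have their model structure as well. The same computation in $(\Arr\cat{C},\boxprod)$ shows that attaching $0\to L_{\epsilon}P$ to a Smith $O$-ideal $j$, for $\epsilon=0,1$, gives the inclusion
\[
j\to j\oplus(u\boxprod L_{\epsilon}P)\oplus L_{\epsilon}M
\]
for some arrow $u$. Both ends of $u\boxprod L_{\epsilon}P$ have the form $Z\otimes P$, so this too is a weak equivalence. Part~(1) follows.

For part~(2), let $f\colon\F_{2}\to P$ be the inclusion of $y$. Then $f\boxprod f$ is the inclusion in $P^{\otimes2}$ of the span $N$ of $xy$, $yx$, and $yy$. The free Smith $O$-ideal on $f$ is cofibrant, and its underlying arrow is
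\[
j=f\oplus(A\otimes_{\Sigma_{2}}N\to M).
\]
The arrow $\coker j$ is surjective, hence fibrant. If the cokernel were a Quillen equivalence, the unit $j\to\ker\coker j$ would be a weak equivalence. On domains this unit is the surjection onto the image of $j$. So the kernel of the linear map $j$ would be acyclic.

As a $\Sigma_{2}$-module, $N$ is the sum of the free module on $xy$ and the trivial module on $yy$. Thus, as a vector space,
\[
A\otimes_{\Sigma_{2}}N=(A\otimes xy)\oplus(A/tA\otimes yy),
\]
and $j$ sends $\alpha\otimes xy+\beta\otimes yy$ to $(t\beta,\alpha)\in M$. The kernel of $j$ therefore has basis $b\otimes yy$ and $da\otimes yy$. Both are cycles, since $db\in tA$. So the kernel is two-dimensional with zero differential, and is not acyclic.
\end{proof}

With its usual symmetry, this same monoidal model category falls under Theorem~\ref{thm-enough}(4), and Corollary~\ref{cor-operads} applies to all of its operads. So the validity of the theorem for all operads depends on the symmetry isomorphism, and not only on the model structure and the tensor product.

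\appendix
\section{Symmetric cofibrations}\label{sec-appendix}

It remains to prove Theorem~\ref{thm-enough}. We first produce symmetric maps from the enrichment.

\begin{lemma}\label{lem-enriched}
Suppose that $\cat{C}$ is simplicial and $v$ is a monomorphism of pointed simplicial sets, or that $\cat{C}$ is differential graded and $v$ is a monomorphism of complexes whose cokernel is $\Z$ in a single degree. Then $X\otimes\iota v$ is symmetric for every object $X$.
\end{lemma}

\begin{proof}
If $v'$ is a cofibration of $\cat{V}$ and $w$ is a trivial cofibration of $\cat{C}$, then $\iota v'\boxprod w$ is a trivial cofibration. So $\iota v'$ is tame. By Lemma~\ref{lem-calculus}, $\iota(V\otimes v')$ is a tame $\Sigma_{n}$-map for every $\Sigma_{n}$-object $V$ of $\cat{V}$. Since
\[
(X\otimes\iota v)^{\boxprod n}\cong X^{\otimes n}\otimes\iota(v^{\boxprod n}),
\]
it suffices to show that $v^{\boxprod n}$ lies in the saturated class generated by the maps $V\otimes v'$.

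In the simplicial case, $v^{\boxprod n}$ is an equivariant monomorphism. Its skeletal filtration builds it from the cells $(\Sigma_{n}/H)_{+}\wedge(\partial\Delta^{m}\to\Delta^{m})_{+}$. In the differential graded case, suppose the cokernel of $v$ lies in degree $m$. A degreewise splitting of $v$ induces an equivariant degreewise splitting of $v^{\boxprod n}$, whose cokernel is a rank one representation $V$ in degree $mn$. So $v^{\boxprod n}$ is a pushout of $V\otimes(S^{mn-1}\to D^{mn})$.
\end{proof}

The combinatorial case needs only one symmetric map.

\begin{proposition}\label{prop-interval}
Suppose $\cat{C}$ is combinatorial and stable. Suppose the fold map factors as $S\amalg S\xrightarrow{e}J\to S$, where $e$ is symmetric and $X\otimes J$ is a cylinder object for every cofibrant $X$. Then $\cat{C}$ has enough symmetric cofibrations.
\end{proposition}

\begin{proof}
The cofibers of the generating cofibrations are weak generators of $\sho\cat{C}$~\cite[Theorem~7.3.1]{hovey-model}. Taking all their suspensions and desuspensions gives a set $\cat{G}$ of cofibrant objects such that the functors $[G,-]$, for $G\in\cat{G}$, jointly detect isomorphisms in $\sho\cat{C}$. Choose a cylinder object for each $G$.

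There is a fibrant replacement functor on $\cat{C}$ that preserves $\lambda$-filtered colimits for all large regular $\lambda$~\cite[Proposition~2.3]{dugger}. Take $\lambda$ so large that, in addition, $\cat{C}$ is locally $\lambda$-presentable and the objects of $\cat{G}$ and their cylinders are $\lambda$-presentable. Computing homotopy classes with these cylinders and this fibrant replacement, we see that each $[G,-]$ preserves $\lambda$-filtered colimits of $\cat{C}$.

Let $\cat{K}$ consist of the maps $0\to QX$ and $QX\otimes e$, where $X$ runs through a set of representatives of the $\lambda$-presentable objects. These are cofibrations, and they are symmetric by Lemma~\ref{lem-calculus}(1). Suppose $p\colon Y\to Y'$ has the right lifting property with respect to $\cat{K}$. Write $p$ as a $\lambda$-filtered colimit of maps $p_{\alpha}\colon Y_{\alpha}\to Y'_{\alpha}$ between such representatives.

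Each map $QY'_{\alpha}\to Y'$ lifts to a map $\ell_{\alpha}\colon QY'_{\alpha}\to Y$. Every class in $[G,Y']$ comes from some $[G,QY'_{\alpha}]$, so $[G,p]$ is surjective.

The canonical map $QY_{\alpha}\to Y$ and the map $\ell_{\alpha}\circ Qp_{\alpha}$ agree after composition with $p$. Lifting the constant homotopy against $QY_{\alpha}\otimes e$ shows that they are homotopic. So $Y_{\alpha}\to Y$ factors through $p_{\alpha}$ in $\sho\cat{C}$. A class in the kernel of $[G,p]$ comes from the kernel of $[G,p_{\alpha}]$ for some $\alpha$, and is therefore zero. Hence $p$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-enough}]
For case~(1), let $v$ be $(\partial\Delta^{1}\to\Delta^{1})_{+}$ or the corresponding map of normalized chain complexes. By Lemma~\ref{lem-enriched}, we may apply Proposition~\ref{prop-interval} with $e=\iota v$. Case~(2) is immediate from Lemma~\ref{lem-enriched}.

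In case~(3), averaging exhibits any $\Sigma_{n}$-map $f$ as an equivariant retract of $\Sigma_{n}\cdot f$. For a cofibration $k$, the map $k^{\boxprod n}$ is a cofibration of $\cat{C}$, so it is a freely tame $\Sigma_{n}$-map. Thus every cofibration is symmetric.

In case~(4), let $H$ be the Hopf algebra. The trivial cofibrations are generated by $0\to H$, so a $\Sigma_{n}$-map $f$ is tame once $f\otimes H\in\cat{A}_{\Sigma_{n}}$. Take $f=k^{\boxprod n}$ for an injection $k$. A linear splitting of $k$ gives a $\Sigma_{n}$-equivariant linear splitting of $f$. The module $V\otimes H$ is naturally isomorphic to the free module on the vector space underlying $V$. So $f\otimes H$ splits compatibly with both $H$ and $\Sigma_{n}$. It is therefore a pushout of $0\to Z\otimes H$, where $Z$ is the cokernel of $f$, and so lies in $\cat{A}_{\Sigma_{n}}$.
\end{proof}

\end{document}
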